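\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Tilted Plane and the Integrable Boltzmann Billiard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao proved that a planar Kepler-Coulomb billiard whose wall is a line, or a circle around the center, is integrable, the additional first integral being the energy of a corresponding system on a hemisphere. This note gives a short self-contained proof. With the center at the origin and the wall at $y=1/2$, we lift the point $(x,y)$ to the vector $(x,y,1-y)$. The direction of this vector follows the spherical Kepler-Coulomb problem, and a reflection at the wall only exchanges two coordinates. The same construction also gives the integrability of Zhao's billiard models on the sphere.
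\end{abstract}

\maketitle

\section{Introduction}

In \cite{Boltzmann}, Boltzmann proposed as an example of ergodic motion a particle in a planar central force field which bounces off a straight wall. For the pure Kepler force, Gallavotti and Jauslin \cite{GJ} showed by the geometry of ellipses that this system has a first integral $D$ besides its energy. Zhao \cite[Theorem 3.1]{Zhao} explained where $D$ comes from: for an attractive or repulsive center, and for a wall which is any line or any circle around the center, the billiard conserves the energy of a corresponding system on a hemisphere.

Several approaches are now available. Felder \cite{Felder} verifies the invariance of $D$ in a few lines, starting from its formula and from the conservation of the Laplace-Runge-Lenz vector. This verification does not address the spherical half of Zhao's theorem. There are also a conformal approach \cite{TZ conformal} and an approach through the foci of the orbits \cite{JZ}. For the full theorem, the proof in \cite{Zhao} composes two central projections through an auxiliary plane, continues the force field analytically, equips the plane with a non-standard norm, and writes the round metric in a gnomonic chart. Takeuchi and Zhao \cite{TZ projective}, who treat more general forces and walls, keep this norm and find the projected force by trigonometry in a pencil of planes. Pinzari and Zhao \cite{PZ explicit}, for the two-center problem without a wall, keep the Euclidean norm and replace the sphere by an ellipsoid.

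In this note we prove the full theorem with the standard plane and the standard sphere. We put the center of force at the pole and lift the plane of motion vertically to a \emph{tilted} plane. For the wall $y=1/2$ the lift is
$$(x,y)\longmapsto (x,\,y,\,1-y).$$
The distance to the center is now the distance to the polar axis, so that the projected force can be read off, with the same mass factor. The mirror symmetry in the wall is now the exchange of two coordinates, so that the law of reflection requires no computation. We need no auxiliary plane, modified norm or chart expression of a metric, and the planar theorem needs no analytic continuation. Neither $D$ nor the Laplace-Runge-Lenz vector has to be known in advance. The only fact we take for granted is the conservation of energy.

The method is that of projective dynamics, and its use for these billiards is the idea of \cite{Zhao}. The change of time is due to Appell \cite{Appell}. Computing accelerations modulo radial vectors follows Albouy \cite[\S 4]{Albouy}, as in \cite{PZ explicit}. The freedom to tilt the plane is a symmetry of the Kepler problem which goes back to Halphen \cite{Halphen} and is formulated in \cite[Lemma 6.3]{Albouy}. What we add is the use of this freedom to make the force and the wall simple in the same coordinates. The statements proved below are not new.

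The correspondence between the plane and the sphere is derived in Section \ref{Sec: 2}, and the theorem is proved in Section \ref{Sec: 3}. These two sections contain the whole proof. Section \ref{Sec: 4} treats the billiards on the sphere, and Section \ref{Sec: 5} contains two remarks.

\section{Kepler-Coulomb Problems and a Tilted Plane}\label{Sec: 2}

We use the notion of correspondence of Painlev\'e \cite{Painleve}, as in \cite{Zhao}.

\begin{defi}
Two mechanical systems \emph{correspond} if some diffeomorphism between their configuration spaces identifies their orbits up to a change of time.
\end{defi}

Fix a mass factor $m\in\R$, of either sign. The planar Kepler-Coulomb problem and its energy are
\begin{equation}\label{eq: plane}
\ddot q=-\frac{m}{r^{3}}\,q,\qquad E_{pl}=\frac12|\dot q|^{2}-\frac mr,\qquad q=(x,y),\quad r=|q|>0.
\end{equation}

Let $S\subset\R^{3}$ be the unit sphere, let $Z=(0,0,1)$, and let $\theta$ be the angle between $u\in S$ and $Z$. The spherical Kepler-Coulomb problem \cite{Serret} is the motion on $S\setminus\{\pm Z\}$ with potential $-m\cot\theta$. Since $d\cot\theta=\sin^{-3}\theta\,d\cos\theta$ and $\cos\theta=\langle u,Z\rangle$, the force is the tangential part of $mZ/\sin^{3}\theta$. With a prime for the derivative in the time $\tau$ on the sphere, the equation of motion and the energy are therefore
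\begin{equation}\label{eq: sphere}
u''\equiv\frac{m}{\sin^{3}\theta}\,Z \pmod{\R u},\qquad E_{sph}=\frac12|u'|^{2}-m\cot\theta .
\end{equation}

Now choose a slope $a\in\R$ and set
\begin{equation}\label{eq: lift}
Q=(x,\,y,\,1-ay),\qquad \rho=|Q|,\qquad u=\frac Q\rho,\qquad \frac{d}{d\tau}=\rho^{2}\frac{d}{dt}.
\end{equation}
Thus $Q$ is the vertical lift of $q$ to the plane $V=\{z=1-ay\}$, and $q\mapsto u$ is a diffeomorphism of $\R^{2}$ onto the open hemisphere $H=S\cap\{z+ay>0\}$ which sends the origin to $Z$.

The distance from $Q$ to the vertical axis is $r$, so $\sin\theta=r/\rho$. Along any curve $q(t)$ we have
$$u'=\rho\dot Q-\dot\rho Q,\qquad u''=\rho^{2}(\rho\ddot Q-\ddot\rho Q).$$
Since $Q\in\R u$, it follows that
$$u''-\frac{m}{\sin^{3}\theta}\,Z\equiv\rho^{3}\Bigl[\ddot Q+\frac{m}{r^{3}}(Q-Z)\Bigr] \pmod{\R u}.$$
The vector in brackets is parallel to $V$, and $u$ is not. So it belongs to $\R u$ only when it vanishes, which happens exactly when its horizontal part $\ddot q+mq/r^{3}$ vanishes. We have proved:

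\begin{prop}\label{prop: correspondence}
For every $a\in\R$, the curve $q(t)$ solves \eqref{eq: plane} if and only if the curve $u(\tau)$ solves \eqref{eq: sphere}. Hence the planar problem corresponds to the spherical problem on $H$, and both $E_{pl}$ and $E_{sph}$ are constant along its solutions.
\end{prop}

To express $E_{sph}$ in the planar variables, let $L=x\dot y-y\dot x$ be the angular momentum. We have $|u'|=|u\times u'|$ and
\begin{equation}\label{eq: N}
u\times u'=Q\times\dot Q=(-\dot y,\ \dot x+aL,\ L).
\end{equation}
As $\cot\theta=(1-ay)/r$, this gives
\begin{equation}\label{eq: energy}
E_{sph}=\frac12|Q\times\dot Q|^{2}-m\,\frac{1-ay}{r}
=E_{pl}+\frac{1+a^{2}}{2}L^{2}+a\Bigl(L\dot x+\frac{my}{r}\Bigr).
\end{equation}

\section{Integrability of the Billiard Models in the Plane}\label{Sec: 3}

The planar billiard models of \cite{Zhao} are the following. The wall is an arbitrary line, or a circle centered at the origin. The particle moves on either side of it according to \eqref{eq: plane}, with any energy, and at the wall the normal component of its velocity changes sign. An orbit need not return to the wall. If the origin lies on the wall, it is deleted from the wall. An orbit which falls into the origin is either discarded or continued by the usual regularization, that is, by retracing its path with the opposite velocity.

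Such a system is \emph{integrable} if it has two first integrals, constant along the arcs and across the reflections, whose differentials are independent on a dense open set.

\begin{theo}[Zhao]\label{theo: main}
Each of these billiard systems is integrable. Two independent first integrals are its energy $E_{pl}$ and the energy $E_{sph}$ of a corresponding Kepler-Coulomb problem on a hemisphere.
\end{theo}

\begin{proof}
For any slope $a$, both energies are constant along the arcs by Proposition \ref{prop: correspondence}. They are even in the velocity, so they keep their values through a collision. A reflection preserves $q$ and $|\dot q|$, hence $E_{pl}$. We choose $a$ so that it preserves $E_{sph}$ as well.

Suppose first that the wall is a line which misses the origin. Choose the axes and the unit of length so that it is the line $y=1/2$; this only multiplies $m$ and $E_{pl}$ by positive constants. Take $a=1$. At the wall,
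$$Q=\bigl(x,\tfrac12,\tfrac12\bigr),\qquad \dot Q=(\dot x,\dot y,-\dot y).$$
The reflection $\dot y\mapsto-\dot y$ acts on both vectors by exchanging their last two coordinates. This exchange is an isometry of $\R^{3}$, so it preserves $|Q\times\dot Q|$, and hence $E_{sph}$.

For the other walls take $a=0$, so that $E_{sph}=E_{pl}+L^{2}/2$. A reflection at a centered circle preserves $L$, and a reflection at a line through the origin changes its sign.

Finally, the Jacobian $\partial(E_{pl},E_{sph})/\partial(\dot x,\dot y)$ is a polynomial in $(q,\dot q)$. By \eqref{eq: energy} its value at $\dot q=(1,0)$ is $x\,(a-(1+a^{2})y)$. So it is not the zero polynomial, and the two energies are independent on a dense open set.
\end{proof}

Note that $A_{y}=-L\dot x-my/r$, which appears in \eqref{eq: energy}, is a component of the Laplace-Runge-Lenz vector. The integral of Gallavotti and Jauslin for the wall $y=h$ is $D=L^{2}-2hA_{y}$. With $h=1/2$ and $a=1$, formula \eqref{eq: energy} thus reads $E_{sph}=E_{pl}+D$.

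\section{Integrability of the Billiard Models on the Sphere}\label{Sec: 4}

In the spherical models of \cite{Zhao} the particle moves according to \eqref{eq: sphere}, and is reflected elastically at a wall which is either a parallel $\{\theta=\mathrm{const}\}$ or an arbitrary great circle. The poles $\pm Z$ are treated as the origin was in Section \ref{Sec: 3}. Here we use all the slopes $a$.

\begin{prop}[Zhao]
Each of these spherical billiard systems is integrable.
\end{prop}

\begin{proof}
The energy $E_{sph}$ is a first integral. Write $N=u\times u'$. By \eqref{eq: N} and the identity $u_{3}+au_{2}=1/\rho$, the planar energy is given over $H$ by
$$E_{pl}=\frac12\bigl(N_{1}^{2}+(N_{2}-aN_{3})^{2}\bigr)-m\,\frac{u_{3}+au_{2}}{\sin\theta}.$$
This formula defines an analytic function, even in $u'$, on the connected manifold $T(S\setminus\{\pm Z\})$. Over $H$ it is constant along the solutions of \eqref{eq: sphere}, and it is independent of $E_{sph}$ by the Jacobian computed above. By analyticity both properties hold over the whole sphere. It remains to choose $a$ so that the reflections preserve it.

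If the wall is a parallel or a great circle through $\pm Z$, take $a=0$. Then $E_{pl}=E_{sph}-N_{3}^{2}/2$, and a reflection changes at most the sign of $N_{3}=\langle Z\times u,u'\rangle$, because $Z\times u$ is tangent or normal to the wall.

Any other great circle lies, after a rotation about the vertical axis, in a plane $\{y=az\}$ with $a\neq0$. Take this $a$. The orthogonal symmetry in this plane fixes $\partial Q/\partial x=(1,0,0)$ and reverses the normal vector $\partial Q/\partial y=(0,1,-a)$. On the half of the wall inside $H$, the law of reflection is therefore $(\dot x,\dot y)\mapsto(\dot x,-\dot y)$, which preserves $E_{pl}$. The jump of $E_{pl}$ at a reflection is analytic on the restriction of $TS$ to the wall, which is connected. So it vanishes along the whole wall.
\end{proof}

\section{Two further remarks}\label{Sec: 5}

In both remarks we take $a=1$.

First, the component $L^{*}=L+\dot x$ in \eqref{eq: N} is the angular momentum about $(0,1)$, the mirror image of the center in the wall $y=1/2$, and
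$$D=LL^{*}+\frac{my}{r}.$$
In this form the conservation of $D$ can be checked without the sphere. Along an arc $\dot L=0$, $\dot L^{*}=-mx/r^{3}$ and $\frac{d}{dt}(y/r)=xL/r^{3}$, so $\dot D=0$. A reflection replaces $(L,L^{*})$ by $(-L^{*},-L)$. This is a rearrangement of Felder's verification \cite{Felder}. The product of two angular momenta is familiar from the two-center problem \cite{EH}, and the role of the mirror image as a massless second center is pointed out in \cite{PZ common}.

Second, the mirror image may be given a mass $m^{*}$. Its lift $Z^{*}=(0,1,0)$ is obtained from $Z$ by the exchange of coordinates. So the distance $r^{*}$ from $q$ to $(0,1)$ and the angle $\theta^{*}$ between $u$ and $Z^{*}$ satisfy $\sin\theta^{*}=r^{*}/\rho$. The derivation of Proposition \ref{prop: correspondence} then holds with $-m^{*}/r^{*}$ and $-m^{*}\cot\theta^{*}$ added to the two potentials, and the kinetic part of $E_{sph}-E_{pl}$ is still $LL^{*}$. A reflection at any ellipse or hyperbola with foci at the two centers preserves this product, since it exchanges, up to a common sign, the unit vectors pointing from the foci to the particle. This recovers the integrable planar two-center billiards of \cite{TZ conformal}, \cite{TZ projective}.

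\end{document}
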